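\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{natbib}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{as}{Assumption}
\newtheorem{pr}{Problem}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf Self-Enforcing Debt and Fiat Money in a Finite Horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a continuous-time exchange economy that ends at a known date $T$. No agent can commit, and a defaulter loses only the right to borrow. In discrete time, backward induction rules out both debt and valued fiat money in such an economy. We prove that Brownian income risk reverses this conclusion. In every equilibrium, money is valued if and only if some idiosyncratic Brownian risk remains before $T$. If this risk persists until $T$, an equilibrium exists, possibly with sunspots, for any number of agents and for non-Markovian incomes. If it is also nondegenerate near $T$, the value of money is of exact order $(T-t)^3$. If in addition relative risk aversion is at most two, the equilibrium is unique and has no sunspots. The same allocations are supported by strictly positive self-enforcing debt limits.
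\end{abstract}

{\em Keywords}: Limited commitment, Self-enforcing debt, Fiat money, Rational bubble, Finite horizon, Singular control

\section{Introduction}

This paper asks whether credit can be sustained up to a fixed maturity when nobody is able to commit. Several risk-averse agents receive random incomes and trade contingent claims. Each may repudiate his debt at any time. Afterwards he cannot borrow, but he keeps his income and may still save and buy insurance.

\citet{GZ} and \citet{MZ} solve continuous-time insurance problems with limited commitment and implement the solutions by credit limits. \citet{JKP} solve the problem with a finite maturity. In their model the principal commits and the agent has no access to financial markets. Without these two assumptions the outlook for credit is poor. \citet{BR} show that no debt is sustainable if a defaulter can save and his income has finite present value. \citet{HL} show that debt can then be sustained only as a bubble, which is equivalent to valued fiat money. With a last period, money is worthless in that period and hence in all earlier ones.

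We show that this unraveling fails when incomes diffuse. We describe equilibria by nondecreasing costate processes, which rise when an agent runs out of money. Real balances of order $\delta^3$ can smooth income shocks of size $\delta$ for a time $\delta^2$. After that time some agent is constrained, and expected real balances have fallen by a fraction of order $\delta$. So $\delta$ falls at a speed bounded away from zero, and balances that last until $T$ must be at least of order $(T-t)^3$. A rigorous form of this estimate is the basis of the paper.\\

\noindent{\it Contributions.}
Let $p_t$ be the real value of the money stock. Let $R_t$ be the expected continuous quadratic variation, between $t$ and $T$, of the log ratios of the agents' marginal utilities in autarky. First, every equilibrium satisfies
\[
kR_t^3\le p_t\le K(T-t)^3\,{\bf 1}_{\{R_t>0\}}
\]
with constants $k,K>0$. This determines exactly when money is valued. Second, an equilibrium exists, possibly with sunspots, whenever $R_t>0$ for all $t<T$. Neither patience nor large income risk is needed. Third, under nondegeneracy near $T$ and relative risk aversion at most two, there is exactly one equilibrium. An unbacked asset then has a positive and determinate price. These results form Theorem \ref{thm:main}. Theorem \ref{thm:debt} restates them for private debt.\\

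\noindent{\it Related literature.}
The monetary economy is of the type studied by \citet{Bewley} and \citet{K92}. The notion of debt limits that are not too tight is due to \citet{AJ}, and the passage from money to debt is due to \citet{HL}. \citet{MPV} characterize debt limits when a part of income can be seized, and \citet{BPV} prove existence with incomplete markets under a hypothesis of gains from trade. \citet{HT} give conditions under which every equilibrium is bubbly. These results concern infinite horizons in discrete time.

The observation that continuous time has no last trading date, so that money providing transaction services may be valued up to a terminal date, is due to \citet{Faust}. \citet{Roch} studies hyperinflations in which money dies in finite time. Finite-horizon bubbles in continuous time appear in \citet{LW00,LW13} and \citet{Hug}. In our model money provides no services by assumption, and its value is forced by income risk in all equilibria. The closest antecedent of the mechanism is the finding of \citet{MZ} that autarky is never optimal in their infinite-horizon Brownian example with two-sided limited commitment. Monotone multipliers for borrowing constraints go back to \citet{HP}, and \citet{DS} use them in equilibrium. Approximating money by an asset with a small dividend is a familiar device. What is new here is a lower bound on its price that survives the limit despite the finite horizon.\\

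\noindent{\it Organization.}
Section \ref{sec:model} sets out the economy. Section \ref{sec:opt} reduces equilibrium to a costate system, which is analysed in Section \ref{sec:est}. Section \ref{sec:main} proves the main theorems. Section \ref{sec:ex} gives examples, and Section \ref{sec:end} concludes.

\section{Economic model}\label{sec:model}

The space $(\Omega,\F,(\F_t)_{0\le t\le T},\PP)$ satisfies the usual conditions, and $\F=\F_T$ is countably generated up to null sets. We write $\E_t=\E[\,\cdot\mid\F_t]$ and $|x|=\sum_i|x_i|$. There are $N\ge2$ agents. Agent $i$ has income $Y^i$, discount rate $\rho_i\in\mathbb R$ and utility function $u_i$.

\begin{as}\label{as:1}
Each $u_i\in C^2(0,\infty)$ satisfies $u_i'>0>u_i''$, $u_i'(0+)=\infty$ and $u_i'(\infty)=0$. Each $Y^i$ is adapted and right-continuous with left limits (RCLL), with values in $[y_-,y_+]\subset(0,\infty)$.
\end{as}

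Put $m_i(t,c)=e^{-\rho_it}u_i'(c)$ and $\zeta^i_t=\log m_i(t,Y^i_t)$.

\begin{as}\label{as:2}
We have $\zeta^i=\zeta^i_0+M^i+A^i$, where $M^i$ is a continuous martingale, $A^i$ is adapted, RCLL and of finite variation, and both start at zero. Let $\Gamma_t$ be the sum of the total variations of the $A^i$ on $[0,t]$. There is a constant $\kappa$ such that, for every $t$ and every stopping time $\tau\in[t,T]$,
\[
d\langle M^i\rangle_t\le\kappa\,dt,\qquad \E_t[(\Gamma_\tau-\Gamma_t)^2]\le\kappa\,\E_t[\tau-t],\qquad \E[e^{\Gamma_T}]<\infty .
\]
\end{as}

Both assumptions are maintained throughout. They allow stochastic volatility, reflection and Poisson jumps (see Section \ref{sec:ex}). We measure idiosyncratic Brownian risk by
\[
Q_t=\sum_{i<j}\langle M^i-M^j\rangle_t,\qquad R_t=\E_t[Q_T-Q_t].
\]

There is one unit of an asset, of which agent $i$ initially owns $\theta_i>0$, with $\sum_i\theta_i=1$. It pays a dividend flow $\eps\in[0,1]$ and nothing at $T$. The case of interest is $\eps=0$, when the asset is \emph{fiat money}. Markets are complete. Prices consist of a state-price density $\xi>0$ and an asset price $p\ge0$. Both are finite, adapted and RCLL on $[0,T)$, and $\beta\equiv\E[\xi_0p_0]<\infty$.

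\begin{pr}[Agent's problem]\label{pr:1}
Maximize $\E\int_0^Te^{-\rho_it}u_i(C_t)\,dt$ over all plans. A plan is a progressive process $C\ge0$ and an adapted RCLL wealth process $W\ge0$ such that $\E[\xi_0W_0]\le\theta_i\beta$ and
\begin{equation}\label{eq:budget}
\xi_tW_t+\int_0^t\xi_s(C_s-Y^i_s)\,ds\quad\text{is a local martingale on }[0,T).
\end{equation}
\end{pr}

\begin{df}
An \emph{equilibrium} consists of prices and optimal plans $(C^i,W^i)$, with each $C^i$ RCLL on $[0,T)$ and bounded away from zero, such that $\sum_iC^i=\sum_iY^i+\eps$ and $\sum_iW^i=p$.
\end{df}

Summing \eqref{eq:budget} shows that $\xi p+\eps\int_0^\cdot\xi_s\,ds$ is a local martingale, so the asset earns the market return.

To allow for sunspots, we define an \emph{extension} to be a product space $\Omega\times\Omega'$ with a probability whose marginal is $\PP$, and a filtration containing $(\F_t)$ and satisfying the usual conditions, in which all $(\F_t)$-martingales remain martingales. An extension leaves $R$ unchanged. It also preserves Assumption \ref{as:2}: the Snell envelope of $s\mapsto(\Gamma_s-\Gamma_t)^2-\kappa(s-t)$ vanishes at $t$ and remains a supermartingale. Sections \ref{sec:opt} and \ref{sec:est} therefore apply on any extension.

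The letters $k,K$ denote positive constants that may change from line to line. Unless stated otherwise, they depend only on $N$, $(u_i,\rho_i)$, $y_\pm$, $\kappa$ and $T$. In particular they do not depend on $\eps$. We write $f\asymp g$ for $kg\le f\le Kg$.

\section{Optimization Problem and Costate Processes}\label{sec:opt}

Given $t$, current incomes and weights $x\in\mathbb R^N_+\setminus\{0\}$, there are unique $\xi>0$ and $C^1,\dots,C^N$ such that
\begin{equation}\label{eq:static}
x_im_i(t,C^i)=\xi\ \text{ if }x_i>0,\qquad C^i=0\ \text{ if }x_i=0,\qquad \sum_iC^i=\sum_iY^i+\eps .
\end{equation}
They are continuous in $(t,x,Y,\eps)$, and $C$ depends on $x$ only through $x/|x|$. Considering an agent with the largest weight and an agent with $C^i\ge y_-$ gives $\xi\asymp|x|$. Hence $m_i(t,C^i)\asymp|x|/x_i$, and we can fix $\eta>0$ such that
\begin{equation}\label{eq:eta}
x_i<\eta|x|\quad\Longrightarrow\quad C^i<y_- .
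\end{equation}
On $\{\min_ix_i\ge\eta|x|\}$ all consumptions are bounded away from zero. Fix $L>0$ so that the truncation in
\[
v^i=\max\{m_i(t,C^i)(C^i-Y^i),\,-L\}
\]
is inactive on that set, and let $v^i=-L$ when $x_i=0$. Then $v^i$ is bounded and continuous in $(t,x,Y,\eps)$, and
\begin{equation}\label{eq:walras}
\sum_ix_iv^i\ge\eps\xi .
\end{equation}

\begin{df}
Let $\lambda\in(0,\infty)^N$, and let $X$ be adapted, RCLL and componentwise nondecreasing on $[0,T)$, with $X_0\ge X_{0-}\equiv\lambda$. Define $\xi_t,C_t,v_t$ by taking $x=X_t$ above. Let $G^i_t$ be the RCLL version of $\E_t\int_t^Tv^i_s\,ds$, and let $\beta=\sum_j\lambda_j\E G^j_0$. We call $(\lambda,X)$ a \emph{costate system} if, for all $i$,
\begin{equation}\label{eq:system}
G^i\ge0,\qquad\int_{[0,T)}G^i_t\,dX^i_t=0,\qquad\lambda_i\,\E G^i_0=\theta_i\beta .
\end{equation}
\end{df}

A positive constant multiple of a costate system is again one.

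\begin{lem}\label{lem:floor}
In a costate system the following hold.
\begin{itemize}
\item[(a)] If $\ell\ge X^i_t$ is $\F_t$-measurable and $\tau=\inf\{s\ge t:X^i_s>\ell\}\wedge T$, then $G^i_\tau=0$.
\item[(b)] $X^i\ge\eta|X|$. In particular the truncation is inactive.
\end{itemize}
\end{lem}
\begin{proof}
(a) We have $G^i_T=0$. If $\tau<T$ and $G^i_\tau>0$, then $G^i>0$ on some interval $[\tau,\tau+h)$. By \eqref{eq:system}, $X^i=X^i_{\tau-}\le\ell$ there, contrary to the definition of $\tau$.

(b) On $\{X^i_t<\eta|X_t|\}$ take $\ell$ strictly between these two numbers. Then $\tau>t$, and $v^i<0$ on $[t,\tau)$ by \eqref{eq:eta}. So $G^i_t=\E_t\int_t^\tau v^i_s\,ds<0$ on this event, which must be null.
\end{proof}

\begin{lem}\label{lem:equiv}
Every costate system defines an equilibrium, with $W^i=X^iG^i/\xi$ and $p=\sum_iW^i$. Every equilibrium with $\beta>0$ arises in this way. An equilibrium with $\beta=0$ has $p\equiv0$ and can exist only if $R\equiv0$.
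\end{lem}
\begin{proof}
Fix $i$ and write $m_t=m_i(t,C^i_t)$, which is bounded, and $\Lambda=m/\xi$. Suppose that $\Lambda$ is nonincreasing. For any plan $(C,W)$ put $w=\xi W$. By the product rule,
\begin{equation}\label{eq:ibp}
\Lambda_tw_t+\int_0^tm_s(C_s-Y^i_s)\,ds+\int_{(0,t]}w_s\,|d\Lambda_s|
\end{equation}
equals $\Lambda_0w_0$ plus a local martingale. It is bounded below by a constant, so Fatou's lemma gives
\begin{equation}\label{eq:fatou}
\E\int_0^Tm_s(C_s-Y^i_s)\,ds+\E\int_{(0,T)}w_s\,|d\Lambda_s|\le\E[\Lambda_0w_0].
\end{equation}

\emph{Sufficiency.} In a costate system $\Lambda=1/X^i\le1/\lambda_i$. By \eqref{eq:system}, $d(X^iG^i)=X^i_-\,dG^i$ and $\E[X^i_0G^i_0]=\theta_i\beta$. So $(C^i,W^i)$ is a plan and $\E[\xi_0p_0]=\beta$. For any other plan, \eqref{eq:fatou} gives
\[
\E\int_0^Tm(C-Y^i)\,ds\le\theta_i\beta/\lambda_i=\E\int_0^Tm(C^i-Y^i)\,ds .
\]
Concavity shows that $C^i$ is optimal. Markets clear by construction.

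\emph{Necessity.} Take an equilibrium. For $r<s<T$ let
\[
h(r,s)={\bf 1}_{\{\Lambda_s>\Lambda_r\}}\min(1,\xi_r,\xi_s),\qquad g_s=\int_0^sh(r,s)\,dr,\qquad f_r=\E_r\int_r^Th(r,s)\,ds .
\]
The process $\Delta_t=\E_t\int_t^T(g-f)\,ds=\E_t\int_0^t\int_t^Th(r,s)\,ds\,dr$ is nonnegative and starts at zero, and $(g-f)/\xi$ is bounded. Adding a small positive multiple of $((g-f)/\xi,\Delta/\xi)$ to $(C^i,W^i)$ thus gives a plan. Optimality yields $\E\iint h(r,s)(\Lambda_s-\Lambda_r)\,dr\,ds\le0$. By right-continuity $\Lambda$ is nonincreasing. So $X^i=1/\Lambda$ is nondecreasing, and \eqref{eq:static} holds.

If $\beta=0$, the nonnegative local martingale $\xi p+\eps\int_0^\cdot\xi\,ds$ vanishes. Then $W^i=0$, and \eqref{eq:budget} forces $C^i=Y^i$. Hence $\zeta^i-\zeta^j=\log(X^j/X^i)$ has finite variation on compact subsets of $[0,T)$, and $Q\equiv0$.

Let $\beta>0$, and define $G^i$ for now with the untruncated flow $m(C^i-Y^i)$. Take any progressive $g\ge0$ with $g$ and $g/\xi$ bounded and $\E\int_0^Tg\,ds=\theta_i\beta$. Consumption $Y^i+g/\xi$ with wealth $\xi_t^{-1}\E_t\int_t^Tg\,ds$ is a plan. Differentiating utility along the segment from $C^i$ to this plan gives $\E\int_0^T\Lambda g\,ds\le\E G^i_0$. Taking the supremum over $g$, we see that $1/\lambda_i\equiv\operatorname{ess\,sup}\Lambda_0$ is finite and that $\theta_i\beta/\lambda_i\le\E G^i_0$. Now \eqref{eq:fatou} for the optimal plan gives
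\[
\E G^i_0+\E\int_{(0,T)}w\,|d\Lambda|\le\E[\Lambda_0w_0]\le\theta_i\beta/\lambda_i\le\E G^i_0 .
\]
All these are equalities, so $\int_{[0,T)}w\,dX^i=0$. The supermartingale \eqref{eq:ibp} dominates the martingale $G^i+\int_0^\cdot m(C^i-Y^i)\,ds$ and has the same initial mean. They therefore coincide, and $G^i=\Lambda w$. This proves \eqref{eq:system} for the untruncated flow. The proof of Lemma \ref{lem:floor} applies to that flow too, so the two flows agree.
\end{proof}

\section{Analysis of the costate system}\label{sec:est}

Fix a costate system and put
\[
z^i=C^i-Y^i,\qquad D^i=\log X^i+\zeta^i,\qquad d^i=D^i-\log\xi=\log\frac{u_i'(Y^i)}{u_i'(C^i)} .
\]
By Lemma \ref{lem:floor}, $z^i$, $d^i$ and $v^i$ are bounded, have the same sign, and satisfy $|z^i|\asymp|d^i|\asymp|v^i|$.

We use the seminorm $\|x\|^2=\sum_{i<j}(x_i-x_j)^2\le N|x|^2$. Note that $\|D\|=\|d\|$ and that $\|M\|^2-Q$ is a martingale. Since $\sum_iz^i\ge0$, there is a constant $k_1\in(0,1]$ with
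\begin{equation}\label{eq:max}
\max_id^i\ge k_1\|D\| .
\end{equation}
Finally let
\[
b=\xi p=\sum_iX^iG^i,\qquad V=b/|X|,\qquad b_T=V_T=0,\qquad \Pi=\Gamma+\sum_i\log X^i .
\]
The process $b$ is a nonnegative supermartingale with $\E b_0=\beta$. Since $|X|$ is nondecreasing, $V$ is a supermartingale too. Moreover $V_t\asymp p_t\asymp|G_t|\le K(T-t)$.

\subsection{A lower bound on the value of money}

Set $\chi=k_1/16$ and $\alpha=\chi/\sqrt N$. For a stopping time $s$ and an $\F_s$-measurable $\delta>0$, define on $\{s<T\}$
\[
s'=\inf\{t>s:\ Q_t-Q_s\ge\delta^2\ \text{ or }\ \Pi_t-\Pi_s\ge\alpha\delta\}\wedge T .
\]
We call $[s,s']$ the \emph{block of size $\delta$} starting at $s$. It is \emph{quiet} if $s'<T$ and $\Pi_{s'}-\Pi_s<\alpha\delta$. In a quiet block $Q_{s'}-Q_s=\delta^2$.

\begin{lem}\label{lem:block}
There is a constant $k_2>0$ such that $V_s\ge k_2\delta^3$ on the event where $\PP_s(\text{the block is not quiet})\le\alpha$.
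\end{lem}
\begin{proof}
Let $\widetilde D_t=D_s+M_t-M_s$, so that $\|D-\widetilde D\|\le\chi\delta$ on $[s,s')$. Define
\[
\sigma=\inf\{t\ge s:\|\widetilde D_t\|\ge\delta/2\}\wedge s',\qquad
\tau=\inf\{t\ge\sigma:\|M_t-M_\sigma\|\ge\chi\delta\}\wedge s'.
\]
Optional sampling and continuity give
\[
\E_s[Q_\sigma-Q_s]\le\delta^2/4,\qquad \E_s[Q_\tau-Q_\sigma]=\E_s\|M_\tau-M_\sigma\|^2\le\chi^2\delta^2 .
\]
So the block is quiet with $\tau=s'$ with conditional probability at most $1/2$. On the event in the lemma it follows that $\PP_s(\tau<s')\ge1/2-\alpha\ge1/4$. Hence $\E_s[Q_\tau-Q_\sigma]\ge\chi^2\delta^2/4$, and Assumption \ref{as:2} gives $\E_s[\tau-\sigma]\ge k\delta^2$.

Let $i$ be an $\F_\sigma$-measurable index maximizing $\widetilde D^i_\sigma$. For $t\in[\sigma,\tau)$ we have $\|D_t-\widetilde D_\sigma\|\le2\chi\delta$. Thus $\|D_t\|\ge\delta/4$ and $D^i_t\ge\max_jD^j_t-2\chi\delta$. By \eqref{eq:max}, $d^i_t\ge k_1\delta/8$, so $v^i_t\ge k\delta$. Since $G^i_\tau\ge0$,
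\[
V_s\ge\E_sV_\sigma\ge\eta\,\E_sG^i_\sigma\ge\eta\,\E_s\int_\sigma^\tau v^i_t\,dt\ge k_2\delta^3 .\qedhere
\]
\end{proof}

\begin{pro}\label{pro:lower}
For every $\eps\in[0,1]$ and $t<T$, we have $V_t\ge kR_t^3$.
\end{pro}
\begin{proof}
Let $s_0=t$ and $\delta_n=(2V_{s_n}/k_2)^{1/3}$. If $\delta_n>0$, let $s_{n+1}$ be the end of the block of size $\delta_n$ starting at $s_n$. Otherwise let $s_{n+1}=s_n$. Put $\delta^*=\sup_n\delta_n\le K$. The maximal inequality for $V$ gives $\PP_t(\delta^*>x\delta_0)\le x^{-3}$, so $\E_t\delta^*\le\frac32\delta_0$.

We first show that the blocks exhaust $Q$. Let $\tau_0=\inf\{s\ge t:\inf_{[t,s]}V=0\}\le T$. If $\lim s_n<\tau_0$, the $\delta_n$ are bounded away from zero, and $Q+\Pi$ would become infinite before $T$. So $\lim s_n\ge\tau_0$. The nonnegative supermartingale $V$ vanishes on $[\tau_0,T]$. There $G=0$, so $\int v\,ds$ is a continuous martingale of finite variation, and $v=d=0$. Then each $M^i-M^j$ has locally finite variation on $[\tau_0,T)$, and $Q_T=Q_{\tau_0}$. Consequently $Q_T-Q_t\le\sum_n\delta_n^2$.

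By Lemma \ref{lem:block} and the choice of $\delta_n$, each block with $\delta_n>0$ fails to be quiet with conditional probability greater than $\alpha$. Therefore
\begin{equation}\label{eq:three}
\alpha R_t\le\E_t\sum_n\delta_n^2\,({\bf 1}_{O^1_n}+{\bf 1}_{O^2_n}+{\bf 1}_{O^3_n}),
\end{equation}
where $O_n^1=\{s_{n+1}=T\}$, $O_n^2=\{\Gamma_{s_{n+1}}-\Gamma_{s_n}\ge\alpha\delta_n/2\}$, and
\[
O_n^3=\Big\{s_{n+1}<T,\ \sum_i\log(X^i_{s_{n+1}}/X^i_{s_n})\ge\alpha\delta_n/2\Big\}.
\]

The event $O^1_n$ occurs for at most one $n$ with $\delta_n>0$. Its contribution is at most $\E_t(\delta^*)^2\le K\delta_0$.

For $O_n^2$, put $\delta_n^*=\max_{j\le n}\delta_j$ and $\delta^*_{-1}=0$. Assumption \ref{as:2} and right-continuity give $\E_s[\Gamma_T-\Gamma_s]\le\sqrt{\kappa T}$ at all stopping times $s$. Summation by parts bounds the contribution by
\[
K\,\E_t\sum_n\delta^*_n(\Gamma_{s_{n+1}}-\Gamma_{s_n})\le K\,\E_t\sum_n(\delta_n^*-\delta_{n-1}^*)(\Gamma_T-\Gamma_{s_n})\le K\,\E_t\delta^*\le K\delta_0 .
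\]

For $O_n^3$, put $r_n=|X_{s_n}|/|X_{s_{n+1}}|\le1$, with $r_n=1$ if $s_{n+1}=T$. On $O_n^3$ some $X^i$ grows by a factor of at least $1+\alpha\delta_n/(2N)$. By Lemma \ref{lem:floor}(b) and the boundedness of $\delta_n$, we have $r_n^{1/2}\le1-k\delta_n$ there. On $\{\delta_n>0\}$, H\"older's inequality gives
\[
\E_{s_n}\frac{\delta_{n+1}}{\delta_n}=\E_{s_n}\Big[\Big(\frac{b_{s_{n+1}}}{b_{s_n}}\Big)^{1/3}r_n^{1/3}\Big]\le\big(\E_{s_n}r_n^{1/2}\big)^{2/3}\le1-k\delta_n\PP_{s_n}(O_n^3).
\]
Thus $\E_t[\delta_n^2{\bf 1}_{O_n^3}]\le K\,\E_t[\delta_n-\delta_{n+1}]$, and the sum is at most $K\delta_0$.

Now \eqref{eq:three} gives $R_t\le K\delta_0\le KV_t^{1/3}$.
\end{proof}

\subsection{Upper bounds for fiat money}

In this subsection $\eps=0$, so $\sum_iz^i=0$. By Assumption \ref{as:2}, for stopping times $\tau\in[t,T]$,
\begin{equation}\label{eq:mom}
\E_t|\zeta_\tau-\zeta_t|^2\le\E_t\big(|M_\tau-M_t|+\Gamma_\tau-\Gamma_t\big)^2\le K\,\E_t[\tau-t].
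\end{equation}

\begin{pro}\label{pro:upper}
For every $t<T$, we have $|G_t|\le K(T-t)^3{\bf 1}_{\{R_t>0\}}$.
\end{pro}
\begin{proof}
We have
\begin{equation}\label{eq:conc}
e^{-\zeta^i}v^i=e^{-d^i}z^i\le z^i-k(z^i)^2 .
\end{equation}
For $s\ge t$ it follows that
\[
\sum_ie^{-\zeta^i_t}v^i_s\le\sum_i(e^{\zeta^i_s-\zeta^i_t}-1)z^i_s-k|z_s|^2\le K|\zeta_s-\zeta_t|^2 .
\]
Let $f(r)$ be the essential supremum of $\sum_ie^{-\zeta^i_t}G^i_t$ at $t=T-r$. Then $f(r)\le Kr$. The identity $G_t=\E_t[\int_t^{t+h}v\,ds+G_{t+h}]$ and \eqref{eq:mom} give a constant $K_1$ with
\[
f(r)\le K_1h^2+(1+K_1\sqrt h)f(r-h),\qquad0<h\le r .
\]
Let $a=1/(4K_1^2)$. For $r\le a$ put $\nu=a/r\ge1$, and iterate along the points $a/(\nu+n)$, $n\ge0$. The $n$th step has length at most $a/(\nu+n)^2$, so its multiplier is at most $1+1/(2(\nu+n))$. The product of the first $n$ multipliers is at most $2((\nu+n)/\nu)^{1/2}$. The remainder tends to zero because $f(a/(\nu+n))\le K/(\nu+n)$. Hence
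\[
f(r)\le K\nu^{-1/2}\sum_{n\ge0}(\nu+n)^{-7/2}\le K\nu^{-3}\le Kr^3 .
\]
For $r>a$ the same bound follows from $f(r)\le Kr$.

On $\{R_t=0\}$ the differences $M^i-M^1$ are constant after $t$. So $\widehat X^i=\exp(\Gamma+\zeta^1-\zeta^i)$ is nondecreasing after $t$, and $\widehat X^i_T$ is integrable. By \eqref{eq:conc}, $\sum_i\widehat X^iv^i\le0$. Integration by parts and $G\ge0$ give, on this event,
\[
\sum_i\widehat X^i_tG^i_t\le\E_t\int_t^T\sum_i\widehat X^i_sv^i_s\,ds\le0 .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:band}
Almost surely, $|d_t|\le K(T-t)$ for all $t<T$.
\end{lem}
\begin{proof}
By market clearing and right-continuity, it suffices to bound $a=-d^i_t$ for fixed $t$ on $\{a>0\}$. For $s\ge t$ put $\psi_s=|\zeta_s-\zeta_t|+s-t$. Some agent $j$ has $C^j_s-C^j_t\le|Y_s-Y_t|\le K\psi_s$. Since $X^j$ is nondecreasing, \eqref{eq:static} gives $\log(\xi_s/\xi_t)\ge-K\psi_s$. So, for a constant $K_2$,
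\[
d^i_s\le-a+\log(X^i_s/X^i_t)+K_2\psi_s .
\]
Let $\tau_1=\inf\{s\ge t:X^i_s>e^{a/4}X^i_t\}\wedge T$ and $\tau=\inf\{s\ge t:K_2\psi_s\ge a/4\}\wedge\tau_1$. Then $\tau>t$, and $d^i\le-a/2$ on $[t,\tau)$. Lemma \ref{lem:floor}(a) gives $G^i_{\tau_1}=0$, and \eqref{eq:mom} gives $\PP_t(\tau<\tau_1)\le Ka^{-2}\E_t[\tau-t]$. By Proposition \ref{pro:upper},
\[
0\le G^i_t=\E_t\Big[\int_t^\tau v^i_s\,ds+G^i_\tau\Big]\le\big(-ka+K(T-t)^3a^{-2}\big)\,\E_t[\tau-t].
\]
Hence $a\le K(T-t)$.
\end{proof}

We say that risk is \emph{nondegenerate near $T$} if there are constants $q>0$ and $T_0<T$ with
\begin{equation}\label{eq:nd}
dQ_t\ge q\,dt\quad\text{on }[T_0,T].
\end{equation}
Whenever \eqref{eq:nd} is assumed, constants may also depend on $q$ and $T_0$.

\begin{lem}\label{lem:regen}
Assume \eqref{eq:nd}. For $t\in[T_0,T)$, the time $\tau=\inf\{s\ge t:X^i_s>X^i_t\}\wedge T$ satisfies $G^i_\tau=0$ and $\E_t[\tau-t]\le K(T-t)^2$.
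\end{lem}
\begin{proof}
The first claim is Lemma \ref{lem:floor}(a). Put $\delta=T-t$. By Lemma \ref{lem:band}, $\|D\|\le K\delta$ on $[t,T)$. For $s\in[t,\tau)$ we have $X^i_s=X^i_t$. The bound on $D^j-D^i$ then gives $\log(X^j_s/X^j_t)\le K\delta+|\zeta_s-\zeta_t|$ for all $j$. Hence
\[
\Pi_s-\Pi_t\le K(\delta+|M_s-M_t|+\Gamma_s-\Gamma_t).
\]
Apply It\^o's formula to $\|D\|^2$ and drop the squared jumps, which are nonnegative. This gives
\[
Q_s-Q_t\le K\delta^2+K\delta(\Pi_s-\Pi_t)+\mathcal M_s,
\]
where $\mathcal M$ is the integral from $t$ of a bounded process against $M$. Let $s\uparrow\tau$ on $\{\tau>t\}$, take expectations and use \eqref{eq:mom}. We obtain $q\,\E_t[\tau-t]\le K\delta^2+K\delta(\E_t[\tau-t])^{1/2}$, which implies the result.
\end{proof}

\section{Equilibrium Theorem and Self-Enforcing Debt}\label{sec:main}

\begin{thm}\label{thm:main}
Let Assumptions \ref{as:1} and \ref{as:2} hold, and let the asset be fiat money.
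\begin{itemize}
\item[(a)] Every equilibrium, on the original space or on an extension, satisfies
\[
kR_t^3\le p_t\le K(T-t)^3{\bf 1}_{\{R_t>0\}}\qquad\text{a.s., for each }t<T .
\]
In particular $\{p_t>0\}=\{R_t>0\}$ a.s. Under \eqref{eq:nd}, $p_t\asymp(T-t)^3$.
\item[(b)] If $R_t>0$ a.s.\ for each $t<T$, an equilibrium exists on an extension.
\item[(c)] Suppose that \eqref{eq:nd} holds and that $-cu_i''(c)/u_i'(c)\le2$ for all $i$ and $c$. Then an equilibrium exists on the original space. Every equilibrium, on any extension, coincides with it up to a constant factor in $\xi$.
\end{itemize}
\end{thm}

\begin{proof}
Part (a) follows from Lemma \ref{lem:equiv} and Propositions \ref{pro:lower} and \ref{pro:upper}. We prove (b) in Steps 1--3 and (c) in Steps 4 and 5.

\medskip\noindent{\bf (Step 1)} \emph{A formulation that is closed under limits.}

Let $\X$ be the set of nondecreasing right-continuous paths $x:[0,T)\to\mathbb R^N_+$ with $|x_0|\ge1$, with the topology of $L^1_{loc}[0,T)$. It is a Polish space. By Helly's theorem, a family of laws on $\X$ is tight if the laws of $|x_t|$ are tight for each $t<T$.

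We use the compactness theorem for stable convergence \citep{JM}. If probabilities $\mu_n$ on $\Omega\times\X$ have first marginal $\PP$ and tight second marginals, there are a subsequence and a probability $\mu$ such that $\E^{\mu_n}g\to\E^\mu g$ for every bounded measurable $g(\omega,x)$ that is continuous in $x$.

A \emph{$t$-test} is a product $Z(\omega)\varphi(x)$ of bounded nonnegative functions, where $Z$ is $\F_t$-measurable and $\varphi$ is a continuous function of the restriction of $x$ in $L^1[0,t]$. Let $\lambda\in(0,\infty)^N$ with $|\lambda|=1$, and let $\mu$ have first marginal $\PP$, with $x_0\ge\lambda$ a.s. We call $(\lambda,\mu)$ a \emph{relaxed system} if, for all $i$, all $t\in(0,T)$, all $t$-tests and all bounded $\F$-measurable $J$,
\begin{align}
&\E^\mu[Z\varphi\,(J-\E_tJ)]=0,\label{r1}\\
&\E^\mu\Big[Z\varphi\int_t^Tv^i_s\,ds\Big]\ge0,\label{r2}\\
&\E^\mu\int_0^T(\arctan x^i_s-\arctan\lambda_i)\,v^i_s\,ds=0,\label{r3}\\
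&\lambda_i\,\E^\mu\int_0^Tv^i_s\,ds=\theta_i\beta\quad\text{for a number $\beta$ common to all $i$}.\label{r4}
\end{align}
Since $v$ is bounded, \eqref{r4} implies $\beta\le K$ and $\lambda_i\ge k\theta_i\beta$.

Give $\Omega\times\X$ the usual augmentation of $\F_t\vee\sigma(x_s,s<t)$. By \eqref{r1} and right limits in $t$, this is an extension. In the same way \eqref{r2} gives $G^i\ge0$. By Fubini's theorem and optional projection, the left side of \eqref{r3} is $\E^\mu\int_{[0,T)}G^i\,d(\arctan x^i)$, with $x_{0-}=\lambda$. So the coordinate process is a costate system. Conversely, for a costate system with $|\lambda|=1$ on any extension, the law of $(\omega,X)$ gives a relaxed system.

The integrands in \eqref{r1}--\eqref{r4} are bounded and continuous in $x$. They are also continuous in $(\lambda,\eps)$, uniformly in $(\omega,x)$, and each set $\{x:x_0\ge\lambda\}$ is closed. So these conditions pass to stable limits along which $\lambda$ and $\eps$ converge. The limit of $\lambda$ is strictly positive if $\beta$ stays bounded away from zero.

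\medskip\noindent{\bf (Step 2)} \emph{A relaxed system exists for each $\eps>0$.}

For $t$ in the grid $\{jT2^{-n}:0\le j<2^n\}$ choose finite $\sigma$-fields $\F^n_t\subset\F_t$, increasing in $t$ and $n$. Take $\F_0^n$ trivial, and let $\bigvee_n\F^n_t=\F_t$ up to null sets for every grid date $t>0$. This is possible because $L^1(\F_t)$ is separable.

Fix $n$. Let $a=(a_{i,t,O})$ range over the unit simplex, where $t$ is a grid date and $O$ is an atom of $\F^n_t$ of positive probability. Put
\[
X^i=\sum_{t,O}a_{i,t,O}{\bf 1}_O{\bf 1}_{[t,T)},\qquad\lambda_i=a_{i,0,\Omega},\qquad\beta(a)=\E\int_0^T\sum_jX^j_sv^j_s\,ds .
\]
By \eqref{eq:walras},
\begin{equation}\label{eq:betaeps}
\beta(a)\ge k\eps\,\E\int_0^T|X_s|\,ds ,
\end{equation}
so $\beta$ has a positive minimum on the simplex. Where all $\lambda_i>0$, define
\[
F_{i,t,O}(a)=\E\Big[{\bf 1}_O\int_t^Tv^i_s\,ds\Big]-{\bf 1}_{\{t=0\}}\frac{\theta_i\beta(a)}{\lambda_i}.
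\]
The map $F$ is continuous, its components are bounded above, and $a\cdot F(a)=0$.

For small $h>0$, let $\Sigma_h$ be the part of the simplex where all coordinates are at least $h$. Apply Brouwer's theorem to the projection of $a-F(a)$ onto $\Sigma_h$. It gives $a^h\in\Sigma_h$ with $a'\cdot F(a^h)\ge a^h\cdot F(a^h)=0$ for all $a'\in\Sigma_h$. Taking $a'$ to be the barycenter bounds every component of $F(a^h)$ from below, uniformly in $h$. So the $\lambda_i$ stay away from zero. A limit point $a$ as $h\downarrow0$ satisfies $F(a)\ge0$, and hence $a_{i,t,O}F_{i,t,O}(a)=0$ for all indices.

Since $F$ is homogeneous of degree zero, we may rescale so that $|\lambda|=1$. Then \eqref{r1} holds because $X$ is adapted. Condition \eqref{r4} is complementarity at $t=0$. Condition \eqref{r3} follows from complementarity at $t>0$, because the jump of $\arctan X^i$ at $t$ is constant on each atom $O$ and vanishes if $a_{i,t,O}=0$. Condition \eqref{r2} holds at grid dates for $\F^n_t$-measurable $Z$.

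By \eqref{eq:betaeps} and $\beta\le K$, we have $\E|X_t|\le K/(\eps(T-t))$ and $\beta\ge k\eps T$, uniformly in $n$. Take a stable limit as $n\to\infty$. It satisfies \eqref{r2} for a dense set of $t$ and, for each of these, an $L^1$-dense set of $Z$. Approximating $Z$, and then $t$ from the right, gives \eqref{r2} in general.

\medskip\noindent{\bf (Step 3)} \emph{The dividend can be removed.}

Take relaxed systems with $\eps\downarrow0$. Proposition \ref{pro:lower} applies to each of them and gives
\[
K\ge\beta\ge\E^\mu b_t\ge k\,\E^\mu\big[|x_t|R_t^3\big]
\]
with constants independent of $\eps$. Thus $\beta\ge k\,\E R_0^3>0$, and for all $a,r>0$,
\[
\mu(|x_t|>a)\le\PP(R_t<r)+K/(ar^3).
\]
Since $R_t>0$ a.s., the laws are tight. A stable limit is a relaxed system with $\eps=0$. Lemma \ref{lem:equiv} now proves (b).

\medskip\noindent{\bf (Step 4)} \emph{Under the hypotheses of (c), two costate systems on the same extension are proportional.}

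Mark the second system by a tilde. By Proposition \ref{pro:lower} we can normalize $\beta=\tilde\beta=1$. Put
\[
S^i=(X^i\tilde X^i)^{1/2},\qquad\Xi=(|X||\tilde X|)^{1/2},\qquad H=\sum_iS^i(G^i+\tilde G^i).
\]
The processes $S^i$ and $\Xi$ are nondecreasing, and $\eta\Xi\le S^i\le\Xi$. Since $V_t\ge k(T-t)^3$ and $\E b_t\le1$, and likewise for the second system,
\begin{equation}\label{eq:Xi}
\E\,\Xi_t\le K(T-t)^{-3}.
\end{equation}

Write $g_i(c)=m_i(t,c)^{1/2}$. By \eqref{eq:static}, $S^ig_i(C^i)g_i(\tilde C^i)=(\xi\tilde\xi)^{1/2}$ for all $i$. Since $\sum_iz^i=\sum_i\tilde z^i=0$, expanding the right side verifies that
\[
\sum_iS^i(v^i+\tilde v^i)=\sum_iS^i\big(g_i(C^i)-g_i(\tilde C^i)\big)\big(g_i(C^i)z^i-g_i(\tilde C^i)\tilde z^i\big).
\]
On the compact range of consumption, $g_i'\le-k$. The bound on risk aversion gives
\[
\frac{\partial}{\partial c}\big[g_i(c)(c-Y^i)\big]=g_i(c)\Big(1+\frac{u_i''(c)}{2u_i'(c)}(c-Y^i)\Big)\ge g_i(c)\min(1,Y^i/c)\ge k .
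\]
Hence $\sum_iS^i(v^i+\tilde v^i)\le-k\,\Xi|C-\tilde C|^2$.

Let $I(t)=\E\int_0^t\Xi_s|C_s-\tilde C_s|^2ds$. Integrate $H$ by parts, which is justified by \eqref{eq:Xi}, and drop the nonnegative terms $(G^i+\tilde G^i)\,dS^i$. This gives $\E H_t\ge\E H_0+kI(t)$. By \eqref{eq:system},
\[
\E H_0\ge\sum_i\theta_i\Big(\sqrt{\tilde\lambda_i/\lambda_i}+\sqrt{\lambda_i/\tilde\lambda_i}\Big)\ge2\ge\E[b_t+\tilde b_t].
\]
Also $X^iG^i+\tilde X^i\tilde G^i\ge2S^i\min(G^i,\tilde G^i)$, so $H-b-\tilde b\le\Xi|G-\tilde G|$. Together these yield
\begin{equation}\label{eq:key}
kI(t)\le\E\big[\Xi_t|G_t-\tilde G_t|\big].
\end{equation}
By \eqref{eq:Xi} and Proposition \ref{pro:upper} the right side is bounded, so $I(T)<\infty$. It remains to make the right side small along a sequence of dates tending to $T$.

Fix $\ell\ge1$. Let $t\ge T_0$, $\delta=T-t$ and $h=\ell\delta^2$, with $\ell\delta\le1/2$. Stop $G^i-\tilde G^i$ at $\tau\wedge(t+h)$, with $\tau$ as in Lemma \ref{lem:regen}. Since $G^i_\tau=0\le\tilde G^i_\tau$ and $\PP_t(\tau>t+h)\le K/\ell$,
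\[
G^i_t-\tilde G^i_t\le K\,\E_t\int_t^{t+h}|C_s-\tilde C_s|\,ds+K\delta^3/\ell .
\]
The same holds with the systems exchanged. Insert this in \eqref{eq:key}, and use the Cauchy--Schwarz inequality, the monotonicity of $\Xi$ and \eqref{eq:Xi}. With $K$ independent of $\ell$, we get
\begin{equation}\label{eq:I}
I(t)\le\frac K\ell+K\Big(\ell\,\frac{I(t+h)-I(t)}{\delta}\Big)^{1/2}.
\end{equation}
Start from such a date and set $t_{n+1}=t_n+\ell\delta_n^2$, where $\delta_n=T-t_n$. Then $\delta_{n+1}=\delta_n(1-\ell\delta_n)$, so $\delta_n\to0$ and $\sum_n\delta_n=\infty$. The increments $I(t_{n+1})-I(t_n)$ are summable, so their ratio to $\delta_n$ tends to zero along a subsequence. By \eqref{eq:I}, $I(T)\le K/\ell$. As $\ell$ is arbitrary, $I(T)=0$.

Thus $C=\tilde C$ and $G=\tilde G$, and \eqref{eq:system} gives $\lambda=\tilde\lambda$. By \eqref{eq:static}, the finite variation process $\log(X^i/\tilde X^i)$ is the same for all $i$, and it vanishes at $0-$. Its measure is carried by $\{G^i=0\}$ for every $i$. These sets have no common point in $[0,T)$, because $p>0$. Hence $X=\tilde X$.

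\medskip\noindent{\bf (Step 5)} \emph{Sunspots play no role.}

We use the coupling argument of \citet{YW}. Take two relaxed systems, possibly the same, with laws $\PP(d\omega)\pi(\omega,dx)$ and $\PP(d\omega)\tilde\pi(\omega,d\tilde x)$. By \eqref{r1}, $\int\varphi\,d\pi$ and $\int\varphi\,d\tilde\pi$ are $\F_t$-measurable whenever $\varphi$ is a $t$-test.

Consider $\PP(d\omega)\pi(\omega,dx)\tilde\pi(\omega,d\tilde x)$. Conditions \eqref{r1} and \eqref{r2} hold for $x$ with tests $Z\varphi(x)\tilde\varphi(\tilde x)$, because integrating out $\tilde x$ only changes $Z$. The same is true for $\tilde x$. So both coordinates are costate systems on one extension. Step 4 and $|\lambda|=|\tilde\lambda|=1$ give $x=\tilde x$ a.s.

The two coordinates are independent given $\omega$, so $\pi=\tilde\pi$ is a point mass at a path $X(\omega)$. By \eqref{r1}, $X$ is adapted to $(\F_t)$. By \eqref{r2}--\eqref{r4} it is a costate system on the original space. A relaxed system exists by Step 3, so this proves (c).
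\end{proof}

We now remove the money and let agents borrow. An agent with debt limit $B^i\ge0$ chooses consumption and net assets $\widehat W$ subject to \eqref{eq:budget}, $\widehat W\ge-B^i$ and $\E[\xi_0\widehat W_0]\le0$. If he defaults, his net assets are reset to zero and his future debt limit is zero. Prices are unaffected.

\begin{thm}\label{thm:debt}
Suppose that $R_t>0$ a.s.\ for each $t<T$. Take any equilibrium with fiat money, and put $B^i=\theta_ip$ and $\widehat W^i=W^i-B^i$.
\begin{itemize}
\item[(a)] The plans $(C^i,\widehat W^i)$ are optimal at prices $\xi$ under the limits $B^i$, the goods market clears, and $\sum_i\widehat W^i=0$.
\item[(b)] No agent gains from default at any stopping time, and an agent at his limit is indifferent.
\item[(c)] We have $0<k\theta_iR_t^3\le B^i_t\le K\theta_i(T-t)^3$. Under \eqref{eq:nd}, every agent a.s.\ borrows up to his limit at dates arbitrarily close to $T$.
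\end{itemize}
\end{thm}
\begin{proof}
As in \citet{HL}, we shift wealth by the debt limit. Since $\xi B^i$ is a local martingale with $\E[\xi_0B_0^i]=\theta_i\beta$, the map $(C,W)\mapsto(C,W-B^i)$ is a bijection from the plans of Problem \ref{pr:1} to the plans with debt. This proves (a).

The same map, applied from a stopping time $\tau<T$, shows that an agent with net assets $-B^i_\tau$ can afford exactly the same consumption as a defaulter. An agent with more assets can afford that consumption too. So the consumption of any strategy with default is available without default, which proves (b).

The bounds in (c) come from Theorem \ref{thm:main}(a). The time $\tau$ in Lemma \ref{lem:regen} has $\PP(\tau=T)\le K(T-t)$, and $\widehat W^i_\tau=-B^i_\tau$ on $\{\tau<T\}$. Let $t\uparrow T$.
\end{proof}

\begin{rem}
All debts vanish in real terms at $T$. There is no conflict with \citet{BR}, because income has infinite present value. For instance, under \eqref{eq:nd} the process $b\le K|X|$ is a true martingale on $[0,T)$, so $\E\xi_t\asymp\beta(T-t)^{-3}$.
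\end{rem}

\begin{rem}
Our definition requires finite state prices before $T$, and no such prices support autarky under idiosyncratic Brownian risk. Autarky is not a limit of equilibria with a vanishing dividend either. Proposition \ref{pro:lower} gives $|G_t|\ge kR_t^3$ uniformly in $\eps$, so trade does not disappear as $\eps\downarrow0$.
\end{rem}

\section{Illustrations}\label{sec:ex}

Let $u_i\in C^3$. Suppose that each $Y^i$ stays in $[y_-,y_+]$ and is an It\^o process with bounded coefficients, possibly reflected at $y_\pm$, and possibly with jumps arriving at a bounded rate. Then Assumption \ref{as:2} holds. Only the reflection needs comment. It enters It\^o's formula for $(Y^i_s-Y^i_t)^2$ with a nonpositive sign, so $\E_t(Y^i_\tau-Y^i_t)^2$ is at most a constant times $\E_t[\tau-t]$. It\^o's formula for $(Y^i-y_-)(y_+-Y^i)$ then expresses the total reflection through an increment of a Lipschitz function of $Y^i$, a drift, a stochastic integral and jumps. Each of these terms satisfies the required moment bounds.

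For example, let two agents with logarithmic utility have incomes $Y$ and $1-Y$. If $Y$ is a finite-state Markov chain in $[1/4,3/4]$, then $R\equiv0$ and money is worthless, however frequent the shocks. If $Y$ is a Brownian motion reflected in $[1/4,3/4]$, with arbitrarily small positive volatility, there is a unique equilibrium, and $p_t\asymp(T-t)^3$.

Geometric Brownian growth, as in \citet{JKP}, can be added at the aggregate level. Let all agents have constant relative risk aversion $\gamma$, and let incomes be shares of a geometric Brownian motion $\bar Y$. Divide all quantities by $\bar Y$, and change measure by the density process $\bar Y_t^{1-\gamma}/\E\bar Y_t^{1-\gamma}$, as in that paper. This only shifts the discount rates. The theorems then apply to $p/\bar Y$ whenever the shares satisfy our assumptions under the new measure.

\section{Concluding Remarks}\label{sec:end}

A known terminal date does not by itself destroy credit or money. In the economies considered here, money is valued exactly as long as idiosyncratic Brownian risk remains. When that risk lasts until maturity, the loss of future borrowing is enough to enforce positive debt at every earlier date. Under nondegeneracy the debt limits shrink like the cube of the time to maturity, and with risk aversion at most two the monetary equilibrium is unique. We have not settled whether sunspots can be dispensed with for arbitrary risk aversion, or when an equilibrium exists if Brownian risk may stop strictly before $T$.

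\end{document}
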